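\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\poly}{\mathrm{poly}}

\title{Optimal mean-based trace reconstruction by a second moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{trace} of a string $x\in\{-1,1\}^n$ is what remains after its bits are
deleted independently, each with probability $\delta$. De, O'Donnell and
Servedio, and independently Nazarov and Peres, showed that for constant $\delta$
the complexity of recovering $x$ from the coordinatewise means of its traces is
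$\exp(\Theta(n^{1/3}))$. Their proofs rest on complex-analytic estimates for
polynomials with bounded coefficients.

We give a short elementary proof. For the upper bound we write down, for each
bit of $x$, a linear test whose sign reveals that bit once the earlier bits are
known. The test comes from a Chebyshev polynomial and is analyzed by one second
moment calculation, with no complex numbers and no linear programming. The lower
bound is the pigeonhole principle applied to Taylor coefficients.

The proof gives the theorem of De, O'Donnell and Servedio at full strength,
including the running time, the matching bounds for $\delta\to0$ and
$\delta\to1$, and the extension to insertions and bit-flips. The two regimes of
$\delta$ are handled together through the single parameter $n\delta/(1-\delta)$.
\end{abstract}

\section{Introduction}

The \emph{deletion channel} takes a \emph{source string} $x$ of $n$ bits, keeps
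each bit independently with probability $\rho=1-\delta$, and outputs the kept
bits in order. The output is called a \emph{trace}. In \emph{trace
reconstruction}~\cite{Lev01,BKKM04} one receives independent traces of an unknown
$x$ and must find $x$. An algorithm is \emph{mean-based} if all it uses is an
estimate of the expected value of each position of the trace. The power of these
algorithms has been understood since 2016. The purpose of this paper is to give a
simpler proof of that result.

\subsection{Prior work}

For constant $\delta$, Holenstein, Mitzenmacher, Panigrahy and
Wieder~\cite{HMPW08} gave a mean-based algorithm using
$\exp(\widetilde O(\sqrt n))$ traces. De, O'Donnell and Servedio~\cite{DOS16} and
Nazarov and Peres~\cite{NP16} improved this to $\exp(O(n^{1/3}))$ and proved a
matching lower bound for mean-based algorithms. The version in~\cite{DOS16} also
bounds the running time and allows $\delta$ to depend on $n$.

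Both upper bound proofs use a theorem of Borwein and Erd\'elyi~\cite{BE97}, which
says that a polynomial with bounded coefficients and constant term $1$ cannot be
too small on an arc of the unit circle. Section~5.1 of~\cite{DOS16} gives a
self-contained substitute based on Mahler measure, and~\cite{NP16} gives a short
maximum principle argument that loses a logarithm in the exponent. The arc must
then be compared with a circle determined by the channel, and the running time
bound in~\cite{DOS16} needs a sequence of linear programs. Cheraghchi, Downs,
Ribeiro and Veliche~\cite{CDRV21} extend the arc method to a broad class of
channels.

Both lower bound proofs begin with a polynomial of Borwein, Erd\'elyi and
K\'os~\cite{BEK99} that is tiny on $[0,1]$. Following~\cite{BE97}, they use
Hadamard's three-circle theorem to show that it is tiny on an ellipse, and they
treat the inside and outside of the ellipse separately.

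Algorithms that go beyond means can do better. Chase~\cite{Cha20} showed that
$\exp(\widetilde O(n^{1/5}))$ traces suffice, and Burudgunte, Valiant and
Wang~\cite{BVW26} recently obtained a quasipolynomial bound, by an induction
whose base case is a mean-based bound. Recent preprints~\cite{OAI26a,OAI26b}
report quasipolynomial running time and a superpolynomial lower bound for general
algorithms.

\subsection{Our results}

We reprove the four theorems in Section~1.2 of~\cite{DOS16}. The contribution is
the proof, which quotes no result from the papers above. Throughout, let
\[
  \Lambda = n\delta/\rho .
\]
The \emph{cost} of a mean-based algorithm is the inverse of the accuracy to which
it needs the means (Definition~\ref{def:model}). Constants hidden in asymptotic
notation are universal.

\begin{theorem}[Upper bound]\label{thm:upper}
For every $0\le\delta<1$ there is a mean-based algorithm whose cost, number of
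traces and running time are at most $\poly(n)\cdot\exp(O(\Lambda^{1/3}))$.
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lower}
If $\rho\ge n^{-1/2}$, then every mean-based algorithm has cost at least
$\exp(\Lambda^{1/3}/12)/(2n^2)$.
\end{theorem}

We have $\Lambda=\Theta(\delta n)$ for $\delta\le1/2$ and
$\Lambda=\Theta(n/\rho)$ for $\rho\le1/2$. Once $\Lambda^{1/3}$ exceeds a large
constant times $\log n$, the polynomial factors are absorbed by the exponentials.
So the two theorems give the following.

\begin{theorem}[Matching bounds]\label{thm:matching}
There is a universal constant $C$ such that, for large $n$, mean-based trace
reconstruction has complexity
\[
  \exp\big(\Theta((\delta n)^{1/3})\big)
  \ \text{ if }\ \frac{C\log^3 n}{n}\le\delta\le\frac12,
  \qquad
  \exp\big(\Theta((n/\rho)^{1/3})\big)
  \ \text{ if }\ \frac1{\sqrt n}\le\rho\le\frac12 .
\]
For smaller $\delta$ it has complexity $\poly(n)$. In particular the complexity
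is $\exp(\Theta(n^{1/3}))$ for each fixed $0<\delta<1$, with constants depending
on $\delta$.
\end{theorem}

In Appendix~\ref{app:general} the same construction is applied to a channel that
also inserts and flips bits.

\begin{theorem}[General channel]\label{thm:general}
Consider the channel with deletion probability $\delta$, insertion probability
$\sigma$ and flip probability $\gamma/2$, where $\delta,\sigma,\gamma\in[0,1)$.
Put $r=(\rho+\delta\sigma)/(1+\sigma)$. If $r\ge n^{-1/2}$, then $x$ can be
reconstructed with number of traces and running time at most
\[
  \poly\Big(n,\frac1{1-\delta},\frac1{1-\sigma},\frac1{1-\gamma}\Big)\cdot
  \exp\Big(O\big((n(1-r)/r)^{1/3}\big)\Big).
\]
\end{theorem}

As before, the exponent is $O((n/r)^{1/3})$ for $r\le1/2$ and
$O(((1-r)n)^{1/3})$ for $r\ge1/2$. In the ranges stated in~\cite{DOS16} it
absorbs the factor $\poly(n)$.

\subsection{Our techniques}

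Suppose that $x_0,\dots,x_{d-1}$ are known and we want $x_d$. We look for weights
on the trace positions under which $x_d$ contributes more, in expectation, than
all later bits together. Exponential weights on the trace produce exponential
weights on the source, so for any real $0<w\le1$ we can arrange that $x_i$
receives weight $w^{i-d}$. A Chebyshev polynomial combines $O(k)$ such
exponentials, each with $1-w=O(1/k)$ and with coefficients of size $e^{O(k)}$,
into a weighting in which $x_d$ dominates.

The trace weights obtained in this way are too large. For constant $\delta$ they
can reach $\exp(\Theta(n/k))$, and balancing $k$ against $n/k$ gives only
$\exp(O(\sqrt n))$. The main observation is that the large weights sit at
positions where $x_d,x_{d+1},\dots$ almost never land. At the random position of
any one of these bits, the \emph{second moment} of the weight is only
$\exp(O(k+\Lambda/k^2))$. We may therefore replace the large weights by zero, and
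balancing $k$ against $\Lambda/k^2$ gives the exponent $\Lambda^{1/3}$. This
truncation takes the place of the estimates on complex arcs. To our knowledge it
has not been used to prove the theorem before.

The other ingredients have precedents. Decoding the mean trace from left to right
goes back to~\cite{HMPW08}, and the generating function identity is
from~\cite{DOS16,NP16}. Chebyshev-type polynomials whose value at one point
outweighs their values at a sequence of others appear in~\cite{BEK99,KR97}. Our
Lemma~\ref{lem:cheb} can be viewed as an explicit dual form, for polynomials, of
the bound on real intervals in~\cite[Theorem~5.1]{BEK99}. The fact that later
bits rarely land far to the left is also exploited in~\cite{BVW26}, and truncated
linear estimators are used for population recovery in~\cite{PSW17}.

For the lower bound we follow~\cite{DOS16,NP16} in placing a short block, found
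by pigeonhole as in~\cite{BEK99}, after a long common prefix. Cheng, Grigorescu,
Li, Sudan and Zhu~\cite{CGLSZ23} apply pigeonhole to Chebyshev coefficients for a
related bound. We apply it to Taylor coefficients at $1$, as in the classical
counting argument for the Prouhet--Tarry--Escott problem, but ask only for
approximate agreement. This gives one estimate valid in the whole plane, so no
three-circle theorem or case analysis is needed.

\section{Preliminaries and terminology}

We use the conventions of~\cite{DOS16}. The source string is
$x=(x_0,\dots,x_{n-1})\in\{-1,1\}^n$, random variables are in boldface, and a
reconstruction algorithm must output $x$ with probability at least $0.99$ for
every $x$. We set $0^0=1$. For a polynomial $p$, we write $\|p\|$ for the sum of
the absolute values of its coefficients. Note that $\|pp'\|\le\|p\|\,\|p'\|$.

The channel parameters are given to the algorithm, and we count arithmetic
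operations.\footnote{For rational parameters, every number we compute is a
rational of length polynomial in the operation count and the length of the
parameters, so the bounds also hold for bit operations. An approximation to
$\delta$ is enough. By coupling the deletions, changing $\delta$ by $\eta$ moves
the mean trace by at most $2n^2\eta$ in $\ell_1$. So an algorithm of cost $T$ may
use any rational in $[\delta-1/(4n^2T),\delta]\cap[0,1)$ in place of $\delta$, at
twice the cost.}

\section{Mean traces}

Pad a trace of $x$ with zeros to length $n$. The expectation of the resulting
vector is the \emph{mean trace} $\mu(x)\in[-1,1]^n$. The bit $x_i$ is kept with
probability $\rho$, and its position is then the number of earlier bits that were
kept. Hence
\begin{equation}\label{eq:mean}
  \mu(x)_j=\rho\sum_{i<n}x_i\Pr[\bJ_i=j],
  \qquad\text{where }\bJ_i\sim\mathrm{Binomial}(i,\rho).
\end{equation}

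\subsection{The mean-based model}

\begin{definition}[\cite{DOS16}]\label{def:model}
A \emph{mean-based algorithm of cost} $T\ge1$ receives an arbitrary vector
$\widehat\mu$ with $\|\widehat\mu-\mu(x)\|_1\le1/T$, and nothing else about $x$.
It must output $x$.
\end{definition}

The average of $M$ padded traces has variance at most $1/M$ in each coordinate,
so its expected $\ell_1$ error is at most $n/\sqrt M$. By Markov's inequality,
$M=(100nT)^2$ traces provide a valid $\widehat\mu$ with probability at least
$0.99$.

\subsection{Reduction to test functions}

\begin{definition}
A function $f:\{0,\dots,n-1\}\to\mathbb R$ \emph{isolates} the index $d$ if
\[
  \E[f(\bJ_d)]-\sum_{d<i<n}\big|\E[f(\bJ_i)]\big|\ \ge\ \frac14 .
\]
\end{definition}

Nothing is required of the indices $i<d$.

\begin{proposition}\label{prop:decode}
Suppose that for each $0\le d<n$ we are given a function $f_d$ that isolates $d$
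and satisfies $|f_d|\le L$. Then there is a mean-based algorithm of cost
$T=\lceil5L/\rho\rceil$ that makes $\poly(n)$ arithmetic operations.
\end{proposition}

\begin{proof}
Having found $x_0,\dots,x_{d-1}$, compute
\[
  S=\frac1\rho\sum_j f_d(j)\,\widehat\mu_j-\sum_{i<d}x_i\,\E[f_d(\bJ_i)] .
\]
By~\eqref{eq:mean}, $S$ differs from $\sum_{i\ge d}x_i\,\E[f_d(\bJ_i)]$ by at
most $L/(\rho T)\le1/5$. Thus $x_dS\ge1/4-1/5>0$, and $x_d$ is the sign of $S$.
\end{proof}

\section{The deletion-channel generating function}

Fix a number $z$, real or complex, and put $w=\delta+\rho z$. A random variable
that equals $1$ with probability $\delta$ and $z$ with probability $\rho$ has
mean $w$ and variance $\delta\rho|1-z|^2=(\delta/\rho)|1-w|^2$. Since $z^{\bJ_i}$
is distributed as a product of $i$ independent copies of this variable, we obtain
\begin{align}
  \E[z^{\bJ_i}]&=w^i, \label{eq:pgf}\\
  \delta+\rho|z|^2&=|w|^2+\frac\delta\rho\,|1-w|^2 . \label{eq:var}
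\end{align}
These two identities are all that we need about the binomial distribution. We use
them to prove two technical theorems.

\begin{theorem}\label{thm:test}
Let $k=\lceil8(1+\Lambda)^{1/3}\rceil$ and $L=4n\cdot162^k$. For every $0\le d<n$
there is a function $f_d$ that isolates $d$, satisfies $|f_d|\le L$, and can be
computed with $\poly(n,k)$ operations.
\end{theorem}

\begin{theorem}\label{thm:pair}
Let $k\ge1$ be an integer with $8k^3\le\Lambda$ and $2k^2\le n$. Then there are
distinct $x,x'\in\{-1,1\}^n$ with $\|\mu(x)-\mu(x')\|_1\le2n^2e^{-k/6}$.
\end{theorem}

Theorem~\ref{thm:upper} follows from Theorem~\ref{thm:test} and
Proposition~\ref{prop:decode}. Indeed $1/\rho=1+\Lambda/n\le k^3$, so the cost is
$n\cdot2^{O(k)}$.

For Theorem~\ref{thm:lower}, take $k=\lfloor\Lambda^{1/3}/2\rfloor$. The claim is
trivial if $k=0$. Otherwise Theorem~\ref{thm:pair} applies, because
$\rho\ge n^{-1/2}$ gives $\Lambda\le n^{3/2}$ and so $k\le\sqrt n/2$. If
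$T\le e^{k/6}/n^2$, then the midpoint of $\mu(x)$ and $\mu(x')$ is a valid
$\widehat\mu$ for both strings, and the algorithm fails on one of them. Therefore
$T>e^{k/6}/n^2\ge\exp(\Lambda^{1/3}/12)/(2n^2)$.

\section{Proof of Theorem~\ref{thm:test}}\label{sec:test}

We first construct the weights that we would like the source bits to receive.

\begin{lemma}\label{lem:cheb}
Let $k\ge2$ and $q=(1+4/k^2)^{-1}$. There is an explicit polynomial
$p(y)=\sum_{\ell=0}^{2k}c_\ell y^\ell$ with
\[
  p(1)=1,\qquad \sum_{t=1}^\infty|p(q^t)|\le\frac12,\qquad \|p\|\le9^k .
\]
\end{lemma}

\begin{proof}
Let $C_k$ be the Chebyshev polynomial, so that $C_k(\cos\theta)=\cos k\theta$.
Then $C_k(1)=1$, $C_k'(1)=k^2$, and $|C_k|\le1$ on $[-1,1]$. Define
\[
  F(y)=\frac{1-C_k(y)}{k^2(1-y)},\qquad p(y)=\big(yF(y)\big)^2 .
\]
Here $F$ is a polynomial of degree $k-1$ with $F(1)=1$. For $y=q^t$, Bernoulli's
inequality gives $1/y-1\ge4t/k^2$, and so
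\[
  |yF(y)|\le\frac{2}{k^2(1/y-1)}\le\frac1{2t}.
\]
Hence $\sum_{t\ge1}|p(q^t)|\le\pi^2/24<1/2$.

The recurrence $C_{k+1}=2yC_k-C_{k-1}$ gives $\|C_k\|\le3^k$. The $k$
coefficients of $k^2F$ are partial sums of the coefficients of $1-C_k$. Thus
$\|F\|\le(1+3^k)/k\le3^k$ and $\|p\|\le9^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
Take $q$ and $p$ from Lemma~\ref{lem:cheb}. For $0\le\ell\le2k$ define
\[
  w_\ell=q^\ell,\qquad z_\ell=\frac{w_\ell-\delta}{\rho},\qquad
  \phi_\ell(j)=w_\ell^{-d}z_\ell^{\,j},
  \qquad\text{and let}\qquad h=\sum_{\ell=0}^{2k}c_\ell\phi_\ell .
\]
Fix $i$ with $d\le i<n$. By~\eqref{eq:pgf} we have
$\E[\phi_\ell(\bJ_i)]=w_\ell^{i-d}$, and therefore
\begin{equation}\label{eq:first}
  \E[h(\bJ_i)]=p(q^{i-d}).
\end{equation}

Next we bound the second moment. Since $k\ge8$, we have
$1\le1/w_\ell\le e^{8/k}\le1+16/k$. Apply~\eqref{eq:pgf} to $z_\ell^2$, and then
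use~\eqref{eq:var} and $k^3\ge512\Lambda$:
\begin{equation}\label{eq:second}
  \E[\phi_\ell(\bJ_i)^2]
  =w_\ell^{2(i-d)}\Big(1+\frac\delta\rho\Big(\frac1{w_\ell}-1\Big)^2\Big)^i
  \le\exp\Big(\frac{256\Lambda}{k^2}\Big)\le e^{k/2}\le2^k .
\end{equation}
By the triangle inequality in $L^2$, it follows that
$\E[h(\bJ_i)^2]\le\|p\|^2\,2^k\le162^k$.

Finally we truncate. Let $f_d(j)=h(j)$ if $|h(j)|\le L$, and let $f_d(j)=0$
otherwise. Then $|f_d-h|\le h^2/L$ everywhere, so~\eqref{eq:first} gives
\begin{equation}\label{eq:close}
  \big|\E[f_d(\bJ_i)]-p(q^{i-d})\big|\le\frac{162^k}{L}=\frac1{4n}.
\end{equation}
Adding these errors over the at most $n$ values of $i$, we conclude that
\[
  \E[f_d(\bJ_d)]-\sum_{d<i<n}\big|\E[f_d(\bJ_i)]\big|
  \ \ge\ p(1)-\sum_{t\ge1}|p(q^t)|-\frac14\ \ge\ \frac14 .
\]
The formulas above compute $f_d$ with $\poly(n,k)$ operations.
\end{proof}

\section{Proof of Theorem~\ref{thm:pair}}

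Let $m=k^2$. For $u\in\{0,1\}^m$, expand
\[
  Q_u(w)=\sum_{i<m}u_iw^i=\sum_{\ell\ge0}a_\ell(u)(w-1)^\ell,
  \qquad\text{where}\quad
  0\le a_\ell(u)=\sum_{i<m}u_i\binom i\ell\le\frac{m^{\ell+1}}{\ell!}.
\]
Map $u$ to the point $\big(a_\ell(u)\,\ell!/m^{\ell+1}\big)_{0\le\ell<k}$ of
$[0,1]^k$, and divide $[0,1]^k$ into $2^{k(k-1)}<2^m$ cubes of side $2^{1-k}$.
Two distinct strings $u,u'$ land in the same cube. They satisfy
\[
  |a_\ell(u)-a_\ell(u')|\le2^{\ell+1-k}\,\frac{m^{\ell+1}}{\ell!}
  \qquad\text{for every }\ell\ge0 .
\]
For $\ell<k$ this holds by the choice of $u,u'$, and for $\ell\ge k$ it holds
because $2^{\ell+1-k}\ge1$. Summing the exponential series and using $2m\le n$,
we find that $Q=Q_u-Q_{u'}$ obeys
\begin{equation}\label{eq:Q}
  |Q(w)|\le n\,2^{-k}e^{2m|1-w|}\qquad\text{for all }w\in\mathbb C .
\end{equation}

Let $x$ consist of $n-m$ ones followed by $2u_0-1,\dots,2u_{m-1}-1$, and define
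$x'$ from $u'$ in the same way. By~\eqref{eq:mean} and~\eqref{eq:pgf},
\[
  P(z):=\sum_{j<n}\big(\mu(x)_j-\mu(x')_j\big)z^j=2\rho\,w^{n-m}Q(w),
  \qquad w=\delta+\rho z .
\]
Suppose $|z|=1$, and write $t=|1-w|$. Then~\eqref{eq:var} reads
$|w|^2=1-(\delta/\rho)t^2$. Since $n-m\ge n/2$, this gives
$|w|^{n-m}\le e^{-\Lambda t^2/4}$. Combining this with~\eqref{eq:Q} and
maximizing over $t$,
\[
  |P(z)|\le2n\,2^{-k}e^{2mt-\Lambda t^2/4}
  \le2n\,2^{-k}e^{4k^4/\Lambda}
  \le2n\,2^{-k}e^{k/2}\le2n\,e^{-k/6}.
\]
The $j$th coefficient of $P$ is the average of $z^{-j}P(z)$ over the unit circle,
so it satisfies the same bound. Adding up the $n$ coefficients proves the
theorem. \qed

\section{Conclusions}

The exponent $1/3$ comes from the same balance in both proofs: a polynomial
construction at scale $k$ accounts for a factor $e^{\Theta(k)}$, and the variance
identity~\eqref{eq:var} for a factor $e^{\Theta(\Lambda/k^2)}$. It would be
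interesting to know whether truncated real test functions can also simplify the
analysis of algorithms that use products of several trace bits, such as those
of~\cite{Cha20,BVW26}.

\appendix

\section{Insertions, deletions and flips}\label{app:general}

\subsection{The general channel and its mean trace}

The general channel of~\cite{DOS16} treats the source bits independently and in
order. On reading $x_i$, it outputs $\bG_i$ uniformly random bits, where
$\Pr[\bG_i=t]=(1-\sigma)\sigma^t$ for $t\ge0$. It then draws
$\bB_i\sim\mathrm{Bernoulli}(\rho)$. If $\bB_i=1$ it outputs $x_i$, negated with
probability $\gamma/2$. A kept bit $x_i$ therefore lands at position
\[
  \bJ_i=\bG_0+\dots+\bG_i+\bB_0+\dots+\bB_{i-1},
  \qquad\text{and}\quad \E[\bJ_i]\le\frac{n}{1-\sigma}.
\]
Pad the trace with infinitely many zeros. Inserted bits have mean zero,
so~\eqref{eq:mean} holds with $\rho(1-\gamma)$ in place of the leading factor
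$\rho$.

Consequently Proposition~\ref{prop:decode} carries over to isolating functions
$f_d:\mathbb N\to[-L,L]$ that vanish for $j\ge N$. The algorithm needs the first
$N$ coordinates of the mean trace to $\ell_1$ accuracy $1/T$, where
$T=\lceil5L/(\rho(1-\gamma))\rceil$. It gets them from the first $N$ bits of
$(100NT)^2$ traces. It computes the probabilities $\Pr[\bJ_i=j]$ for $j<N$ by
repeated convolution, with $\poly(n,N)$ operations.

\subsection{The generating function}

Let $s=\rho+\delta\sigma=(1+\sigma)r$. For real $z\in[-1,1]$, independence gives
$\E[z^{\bJ_i}]=A(z)\,w(z)^i$, where
\[
  A(z)=\frac{1-\sigma}{1-\sigma z},\qquad
  w(z)=A(z)(\delta+\rho z)=1-\frac{s(1-z)}{1-\sigma z}.
\]
On this interval $(1-\sigma)/2\le A\le1$, and $w$ increases from $1-2r$ to $1$.
The following lemma replaces~\eqref{eq:var}.

\begin{lemma}\label{lem:var}
For $z\in[-1,1]$ we have
$0\le w(z^2)\le w(z)^2+\dfrac{1-r}{r}\,(1-w(z))^2$.
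\end{lemma}

\begin{proof}
The first inequality is clear. For the second, put $v=1-w$. Then
\[
  2v(z)-v(z^2)=\frac{s(1-z)^2(1+\sigma z)}{(1-\sigma z)(1-\sigma z^2)}
  =\frac{v(z)^2}{s}\cdot\frac{1-\sigma^2z^2}{1-\sigma z^2}
  \le\frac{v(z)^2}{s}\,(1+\sigma)=\frac{v(z)^2}{r}.
\]
Now use $w(z^2)-w(z)^2=2v(z)-v(z^2)-v(z)^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

Redefine $\Lambda=n(1-r)/r$, and take $k$, $q$, $p$ and $w_\ell$ as in
Section~\ref{sec:test}. We claim that $k\ge4/r$. If $r\ge1/2$, this follows from
$k\ge8$. If $n^{-1/2}\le r\le1/2$, it follows from
$\Lambda\ge n/(2r)\ge1/(2r^3)$.

Hence $1-w_\ell\le2k(1-q)\le8/k\le2r$, and there is a $z_\ell\in[-1,1]$ with
$w(z_\ell)=w_\ell$. Explicitly, $z_\ell=(s-1+w_\ell)/(s-\sigma(1-w_\ell))$. Set
\[
  \phi_\ell(j)=\frac{w_\ell^{-d}z_\ell^{\,j}}{A(z_\ell)},
  \qquad h=\sum_{\ell=0}^{2k}c_\ell\phi_\ell .
\]
Fix $i$ with $d\le i<n$. Equation~\eqref{eq:first} holds unchanged. By
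Lemma~\ref{lem:var}, the bound~\eqref{eq:second} holds with an extra factor
$A(z_\ell^2)/A(z_\ell)^2\le4/(1-\sigma)^2$. Thus
\[
  \E[h(\bJ_i)^2]\le V:=\frac{4\cdot162^k}{(1-\sigma)^2}.
\]

Take $L=8nV$ and $N=\lceil8n^2L/(1-\sigma)\rceil$. Let $f_d(j)=h(j)$ if
$|h(j)|\le L$ and $j<N$, and let $f_d(j)=0$ otherwise. By Markov's inequality,
\[
  \E\big|f_d(\bJ_i)-h(\bJ_i)\big|\le\frac VL+L\Pr[\bJ_i\ge N]
  \le\frac1{8n}+\frac1{8n}=\frac1{4n}.
\]
This gives the bound in~\eqref{eq:close}, so $f_d$ isolates $d$ exactly as
before. Each of $L$, $N$ and $T$ is at most
$\poly\big(n,\frac1{1-\delta},\frac1{1-\sigma},\frac1{1-\gamma}\big)\cdot2^{O(k)}$,
which proves the theorem. \qed

\end{document}
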